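\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{On the topological index of surfaces with $q=4$ and $p_g=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barja, Naranjo and Pirola proved that a minimal surface of general type with $q=4$ and $p_g=5$ has non-negative topological index, that is, $K^2\ge 16$. We deduce this from the Hodge index theorem and the Riemann--Roch formula for one vector bundle, with no analysis of the canonical base locus. The same argument shows that in fact $K^2=16$.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal complex surface of general type, and consider the wedge map
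$$
\psi_2:\Lambda^2H^0(S,\Omega^1_S)\longrightarrow H^0(S,\omega_S).
$$
By the Castelnuovo--de Franchis theorem, a non-zero decomposable element of its kernel gives a \textit{fibration of higher base genus}, that is, a fibration onto a curve of genus at least $2$. When $q=4$ and $p_g=5$ the kernel is non-zero whether or not such a fibration exists. The main theorem of Barja, Naranjo and Pirola \cite[Theorem 1.3]{BNP} states that these surfaces satisfy $K_S^2\ge 16$, and classifies the fibred ones. We give a short proof of it, in a sharper form.

\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type with $q(S)=4$ and $p_g(S)=5$. Then
$$
K_S^2=8\chi(\mathcal O_S)=16.
$$
If $S$ has a fibration of higher base genus, it belongs to one of the two families of Theorem \ref{fibred}. Otherwise the cup product $\Lambda^2H^1(S,\mathbb C)\to H^2(S,\mathbb C)$ is onto, $K_S$ is ample and $\Omega^1_S$ is globally generated.
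\end{theorem}

The difficulty lies in the non-fibred case. The proof in \cite{BNP}, the only one we know of, first shows that the index is non-negative when the fixed part of $|K_S|$ is mild. It then lists the remaining numerical possibilities with $K_S^2\le 15$ and removes them one at a time, using Reider's theorem, Miyaoka's bound on $(-2)$-curves and results on families of hyperelliptic curves.

We use none of these steps. Let $E\subset\Omega^1_S$ be the double dual of the subsheaf generated by the global $1$-forms. Riemann--Roch gives $K_S^2\ge 8-2\chi(E)$, whatever the base locus is, and we show that
$$
h^0(E)=4,\qquad h^1(E)\ge 12,\qquad h^2(E)=4.
$$
The key point is that the cup product $H^{1,0}\otimes H^{0,1}\to H^{1,1}$ factors through $H^1(E)$, and that the Hodge index theorem forces its rank to be at least $12$.

The idea of bounding this rank is due to Causin and Pirola \cite{CP}. They obtained the bound $11$ from the Adams--Lax--Phillips theorem on spaces of invertible Hermitian matrices, and deduced $K_S^2\le 17$. To our knowledge the value $17$ had not been excluded. Non-fibred examples were constructed by Schoen \cite{Sch}. For them the kernel of the cup product on $\Lambda^2H^1$ was known to have dimension $6$ or $7$ (see \cite[\S 2]{CMR}), and by \ref{main} it is $6$. For the surfaces with $p_g=2q-3$ and $q\ge 5$ we refer to \cite{MP}, \cite{MPP} and \cite{DL}.

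Two observations that we use come from \cite{BNP} and are proved again below: the self-duality of the evaluation sequence (\S 3 there), and the fact that the canonical image lies on a smooth quadric (\S 8 there). We claim nothing new in the fibred case, where we follow \cite[\S 7]{BNP} and \cite[\S 2]{MP}.

Although it is no longer needed for \ref{main}, the criterion \cite[Theorem 1.2]{BNP} also follows quickly from our Riemann--Roch formula. The terms are defined in section 2.

\begin{theorem}\label{criterion}
Let $(S,V,w)$ be a generalized Lagrangian surface. If $F_V$ is zero, or is a reduced connected normal crossings divisor contracted by $V$, then $\tau(S)\ge 0$.
\end{theorem}

Section 3 contains the Riemann--Roch formula. In section 4, which is not used afterwards, we prove \ref{criterion}. Sections 5 and 6 treat the fibred and the non-fibred case of \ref{main}.

\section{Notation}

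We work over $\mathbb C$, and $S$ is always a smooth minimal projective surface of general type. In particular $K_S$ is nef. The topological index is $\tau(S)=\frac13(K_S^2-2c_2(S))$.

As in \cite{BNP}, $(S,V,w)$ is \textit{generalized Lagrangian} if $V\subset H^0(S,\Omega^1_S)$ is a $4$-dimensional subspace which generates $\Omega^1_S$ at the general point, and $w\in\Lambda^2V$ is a non-decomposable element with $\psi_2(w)=0$.

We write $F=F_V$ for the fixed divisor of the subsystem of $|K_S|$ given by $\psi_2(\Lambda^2V)$. When $F$ is reduced, it is \textit{contracted by $V$} if the forms of $V$ pull back to zero on its normalization.

We fix an isomorphism $\Lambda^4V\cong\mathbb C$. The wedge product is then a non-degenerate symmetric form on $\Lambda^2V$, whose isotropic vectors are the decomposable ones. Thus $\Lambda^2V=\mathbb Cw\oplus W$, where $W=w^\perp$. Moreover $\sigma(u,v)=u\wedge v\wedge w$ is a symplectic form on $V$.

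\section{On the sheaf generated by $V$}

Let $(S,V,w)$ be generalized Lagrangian. The kernel and the image of the evaluation map $V\otimes\mathcal O_S\to\Omega^1_S$ form an exact sequence
$$
0\longrightarrow N\longrightarrow V\otimes\mathcal O_S\longrightarrow\overline{\Omega^1_S}\longrightarrow 0.
$$
Let $E\subset\Omega^1_S$ be the double dual of $\overline{\Omega^1_S}$. It is locally free of rank $2$, and $E/\overline{\Omega^1_S}$ has finite length $\ell\ge 0$. Outside a finite set $\det E\subset\omega_S$ is generated by $\Lambda^2V$, so $\det E=\omega_S(-F)$.

For general $p\in S$ the fibre $N_p\subset V$ is the plane of forms vanishing at $p$, and $V/N_p$ is the cotangent space. Hence, for $\theta\in\Lambda^2V$,
\begin{equation}\label{gauss}
\psi_2(\theta)\text{ vanishes at }p\quad\Longleftrightarrow\quad\theta\wedge\Lambda^2N_p=0\ \text{ in }\Lambda^4V.
\end{equation}

\begin{lemma}\label{RR}
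We have $N\cong E^*$ and
$$
K_S^2=4\chi(\mathcal O_S)-2\chi(E)+K_SF+\ell.
$$
\end{lemma}

\begin{proof}
The sheaf $E^*\subset V^*\otimes\mathcal O_S$ is the annihilator of $N$. By (\ref{gauss}) with $\theta=w$, the plane $N_p$ is Lagrangian for $\sigma$. So the isomorphism $V\cong V^*$ given by $\sigma$ identifies $N$ with $E^*$ at the general point. Both subsheaves are saturated, hence it identifies them everywhere.

The exact sequence now gives $\chi(E^*)+\chi(E)-\ell=4\chi(\mathcal O_S)$, while Riemann--Roch gives $\chi(E^*)-\chi(E)=K_S\,c_1(E)=K_S^2-K_SF$.
\end{proof}

\section{The index when $F_V$ has normal crossings}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Riemann--Roch, $2\chi(\Omega^1_S)=4\chi(\mathcal O_S)-K_S^2+3\tau(S)$. So \ref{RR} can be written as
$$
3\tau(S)=K_SF+\ell+2\chi(\Omega^1_S/E).
$$
If $F=0$, then $E=\Omega^1_S$ and we are done.

Otherwise let $n$ be the number of nodes of $F$ and $\nu:\widetilde F\to F$ the normalization. The pull-back $\Omega^1_S\to\nu_*\omega_{\widetilde F}$ is onto. Its kernel has the local frame $y\,dx,\ dy$ where $F=\{y=0\}$, and $y\,dx,\ x\,dy$ where $F=\{xy=0\}$. This kernel contains $E$ and has the same determinant, so it equals $E$ (as in \cite[5.2]{BNP}). Therefore $\chi(\Omega^1_S/E)=p_a(F)-1-n$. As $F$ is connected, $p_a(F)\ge 0$ and
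$$
3\tau(S)\ge \ell-2n-2.
$$
Since $\tau(S)$ is an integer, it suffices to show that each node contributes at least $2$ to $\ell$.

Near a node every form of $V$ is $d(xyg)$ for some function $g$, because its primitives are constant on $F$. Let $\mathfrak m=(x,y)$. If all these $g$ lie in $\mathfrak m$, then $\overline{\Omega^1_S}\subset\mathfrak mE$ and the claim holds. If not, we can choose a basis $\omega_i=d(xyg_i)$ of $V$ with
$$
w=\omega_0\wedge\omega_1+\omega_2\wedge\omega_3,\qquad g_0\notin\mathfrak m,\qquad g_1,g_2,g_3\in\mathfrak m,
$$
since the stabilizer of $w$ is transitive on $V^*\setminus\{0\}$. Replacing $x$ by $xg_0$, we assume $g_0=1$. Then $\omega_0$ is part of a frame of $E$, and on $S$ we have $\omega_0\wedge\omega_i=xy\,Dg_i\,dx\wedge dy$, where $D=y\partial_y-x\partial_x$. Thus, at the node,
$$
E/\overline{\Omega^1_S}\cong\mathcal O/(Dg_1,Dg_2,Dg_3).
$$
Let $\Delta$ be the determinant of the linear parts of $g_2,g_3$. Since $d(x^2y)\wedge d(xy^2)=3x^2y^2dx\wedge dy$, the relation $\psi_2(w)=0$ gives $Dg_1\equiv-3\Delta xy$ modulo $\mathfrak m^3$. A function in the image of $D$ has no term in $xy$, so $\Delta=0$. Hence the $Dg_i$ lie in $\mathfrak m$ and span at most a line in $\mathfrak m/\mathfrak m^2$, and the length is at least $2$.
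\end{proof}

\begin{remark}
In \cite[5.3]{BNP} the residue sequence is written with $\mathcal O_F$ in place of $\nu_*\mathcal O_{\widetilde F}$, so the term $-2n$ does not appear there. The local computation above compensates for it.
\end{remark}

\section{Fibred surfaces with $q=4$ and $p_g=5$}

\begin{theorem}[{\cite[7.3]{BNP}}]\label{fibred}
The surfaces $S$ with $q=4$, $p_g=5$ and a fibration of higher base genus are exactly the quotients $(C\times H)/\mathbb Z_2$ by a diagonal action, where $\mathbb Z_2$ acts freely on the curve $C$ and
\begin{itemize}
\item[a)] $g(C)=g(H)=3$ and the action on $H$ is free, or
\item[b)] $g(C)=5$, $g(H)=2$ and $H/\mathbb Z_2$ is elliptic.
\end{itemize}
They have $K_S^2=16$ and form two irreducible families, of dimensions $6$ and $8$.
\end{theorem}

\begin{proof}
Let $f:S\to B$ be the fibration, $H$ a general fibre, and $b,g\ge 2$ the genera of $B,H$. We use two results of Beauville \cite{Be}:
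\begin{itemize}
\item $q\le b+g$, with equality only if $S\cong B\times H$;
\item $\chi(\mathcal O_S)\ge(b-1)(g-1)$, with equality only if $f$ is smooth and isotrivial.
\end{itemize}
Since $p_g=5$ is prime, $S$ is not a product. So $b+g\ge 5$ and $(b-1)(g-1)\le 2$. It follows that $\{b,g\}=\{2,3\}$ and that $f$ is smooth and isotrivial. Thus $S=(C\times H)/G$, where the monodromy group $G\subset\operatorname{Aut}(H)$ is non-trivial and acts freely on $C$ with quotient $B$. From $4=q=b+g(H/G)$ we get $g(H/G)=g-1$.

If $g=3$, Riemann--Hurwitz shows that $|G|=2$ and that $G$ acts freely on $H$. This is case a). If $g=2$, it gives $2=|G|\sum(1-1/m_i)$, with one index $m_i\ge 2$ for each branch point. So $|G|\le 4$ and $G$ is abelian. An abelian cover cannot have exactly one branch point, because a loop around it would be a product of commutators. Hence the sum is at least $1$ and $|G|=2$. This is case b).

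Conversely, these free quotients have ample canonical class, $q=4$, $\chi=2$ and $K^2=16$. Connected \'etale double covers of curves of genus $b$ form an irreducible family of dimension $3b-3$. Bielliptic curves of genus $2$, namely $y^2=P(x^2)$ with $P$ a cubic, form one of dimension $2$. A surface has finitely many \'etale double covers, so $S$ determines these data up to finitely many choices. The dimensions are therefore $3+3$ and $6+2$.
\end{proof}

\section{Non-fibred surfaces with $q=4$ and $p_g=5$}

From now on $q=4$, $p_g=5$ and $S$ has no fibration of higher base genus. Put $V=H^0(S,\Omega^1_S)$. The kernel of $\psi_2$ is non-zero because $\dim\Lambda^2V=6$. By Castelnuovo--de Franchis its projectivization misses the quadric of decomposable elements, so it is a single point $[w]$. Thus $(S,V,w)$ is generalized Lagrangian and
$$
H^0(S,\omega_S)=\Lambda^2V/\mathbb Cw=W^*.
$$

\begin{proposition}\label{cup}
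The cup product $V\otimes\overline V\to H^{1,1}(S)$ has rank at least $12$.
\end{proposition}

\begin{proof}
Let $\beta$ be the pull-back to $V\otimes\overline V$ of the Hermitian form $\int_S\xi\wedge\overline{\xi'}$ on $H^{1,1}(S)$. By the Hodge index theorem, $\beta$ has at most one positive eigenvalue. We compute its $16$ eigenvalues in a suitable basis and show that at most $4$ of them vanish.

The same integral defines a positive semidefinite Hermitian form $h$ on $\Lambda^2V$, with radical $\mathbb Cw$. A positive definite Hermitian form and a symmetric bilinear form always have a common orthogonal basis (the Autonne--Takagi factorization, \cite[4.4.4]{HJ}). Applying this to $W$ and adding $\mathbb Cw$, we split $\Lambda^2V$ into six lines which are orthogonal both for $h$ and for the wedge product.

Given a basis $\omega_0,\dots,\omega_3$ of $V$, write $\omega_{mn}=\omega_m\wedge\omega_n$, and let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. The six vectors
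$$
u_i^{\pm}=\omega_{0i}\pm\omega_{jk}
$$
are orthogonal for the wedge product. The map $SL(V)\to SO(\Lambda^2V)$ is onto, and $SO(\Lambda^2V)$ is transitive on orthogonal splittings into lines. So we can choose the basis of $V$ in such a way that the $u_i^\pm$ span our six lines. Put
$$
\lambda_i^\pm=\tfrac14h(u_i^\pm,u_i^\pm),\qquad a_i=\lambda_i^++\lambda_i^-,\qquad b_i=\lambda_i^+-\lambda_i^-.
$$
One of the six numbers $\lambda_i^\pm$ is zero and the other five are positive. The three planes $\langle\omega_{0i},\omega_{jk}\rangle$ are $h$-orthogonal, and
$$
h(\omega_{0i},\omega_{0i})=h(\omega_{jk},\omega_{jk})=a_i,\qquad h(\omega_{0i},\omega_{jk})=b_i.
$$

In the basis $e_{mn}=\omega_m\otimes\overline\omega_n$ we have
$$
\beta(e_{mn},e_{rs})=\int_S\omega_m\wedge\overline\omega_n\wedge\overline\omega_r\wedge\omega_s=h(\omega_{ms},\omega_{nr}).
$$
Hence the matrix of $\beta$ is the direct sum of four blocks
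$$
\begin{pmatrix}t&x&y&z\\x&t&z&y\\y&z&t&x\\z&y&x&t\end{pmatrix},\quad
(t,x,y,z)=\begin{cases}(0,a_1,a_2,a_3)&\text{on }e_{00},e_{11},e_{22},e_{33},\\(-a_i,0,b_k,-b_j)&\text{on }e_{0i},e_{i0},e_{jk},e_{kj}.\end{cases}
$$
For $\varepsilon,\eta=\pm1$, such a block has the eigenvector $(1,\varepsilon,\eta,\varepsilon\eta)$ with eigenvalue $t+\varepsilon x+\eta y+\varepsilon\eta z$. So the eigenvalues of $\beta$ are $T=a_1+a_2+a_3>0$ and, with independent signs,
$$
a_i-a_j-a_k=2(\lambda_i^++\lambda_i^-)-T,\qquad -a_i\pm b_j\pm b_k=2(\lambda_j^\pm+\lambda_k^\pm)-T.
$$

Rename the six numbers as $\lambda_0=0$ and $\lambda_1,\dots,\lambda_5>0$. Their sum is $T$, and the last fifteen eigenvalues are $2(\lambda_m+\lambda_n)-T$, one for each pair $\{m,n\}$. None of them is positive, so $\lambda_m+\lambda_n\le T/2$, and we must count the pairs for which equality holds.

Such a pair does not contain $0$, since replacing $0$ by a third index would increase the sum. Two such pairs are not disjoint, since they would add up to $T$ while omitting a positive $\lambda$. Finally, pairwise intersecting edges on five vertices form a star or a triangle, so there are at most $4$ of them.
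\end{proof}

\begin{proposition}\label{h2}
We have $h^2(S,E)=4$.
\end{proposition}

\begin{proof}
The planes of $V$ which are Lagrangian for $\sigma$ form the smooth quadric $Q\subset\mathbb P(W)=\mathbb P^4$ of decomposable elements of $W$. By (\ref{gauss}) the canonical map of $S$ is $p\mapsto N_p\in Q$. Its image $\Sigma$ is a surface, because a surface of general type whose canonical system is composed with a pencil has $q\le 2$ (Xiao \cite{X}). Since $\operatorname{Pic}Q$ is generated by $\mathcal O_Q(1)$ and $\Sigma$ lies in no hyperplane, we have $\Sigma\in|\mathcal O_Q(d)|$ with $d\ge 2$.

Let $U\subset V\otimes\mathcal O_Q$ be the tautological subbundle. It has no sections, as no non-zero vector lies in every Lagrangian plane. The form $\sigma$ identifies the quotient bundle with $U^*\cong U(1)$. Twisting the tautological sequence by $\mathcal O_Q(1)$, we obtain
$$
0\longrightarrow U^*\longrightarrow V\otimes\mathcal O_Q(1)\longrightarrow U(2)\longrightarrow 0.
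$$

By Serre duality and \ref{RR}, $H^2(S,E)$ is dual to
$$
H^0(S,N\otimes\omega_S)\subset V\otimes H^0(S,\omega_S)=H^0(Q,V\otimes\mathcal O_Q(1)).
$$
This subspace consists of the elements whose value at a general point $p$ lies in $N_p$, that is, whose image in $U(2)$ vanishes on $\Sigma$. Such an image is a section of $U(2-d)\subset U$, hence it is zero. Therefore $H^0(S,N\otimes\omega_S)=H^0(Q,U^*)$, which is $V^*$ by the Borel--Weil theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{fibred} we may assume that $S$ is as in this section. Since $V\otimes\mathcal O_S\to\Omega^1_S$ factors through $E\subset\Omega^1_S$, we have $h^0(E)=4$, and the cup product factors as
$$
V\otimes H^1(S,\mathcal O_S)\longrightarrow H^1(S,E)\longrightarrow H^1(S,\Omega^1_S).
$$
Thus $h^1(E)\ge 12$ by \ref{cup}, and $\chi(E)\le 4-12+4=-4$ by \ref{h2}. As $K_S$ is nef, \ref{RR} gives
$$
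K_S^2\ge 16+K_SF+\ell\ge 16.
$$
This completes the proof of the theorem of \cite{BNP}.

For the remaining assertions, Noether's formula reads $K_S^2=28-h^{1,1}(S)$, and $h^{1,1}(S)\ge 12$ by \ref{cup}. Hence $K_S^2=16$, $h^{1,1}(S)=12$ and $K_SF=\ell=0$. In particular $V\otimes\overline V\to H^{1,1}(S)$ is onto. So is $\psi_2$, and therefore so is the whole cup product.

A rational curve on $S$ would be orthogonal to the image of $V\otimes\overline V$, hence to an ample class. So there is none, and $K_S$ is ample. Then $K_SF=0$ gives $F=0$, that is, $E=\Omega^1_S$, and $\ell=0$ says that this bundle is globally generated.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNP}
Barja, M.A.; Naranjo, J.C.; Pirola, G.P.
{\it On the topological index of irregular surfaces}.
J. Algebraic Geom. {\bf 16} (2007), 435--458. (Numbering as in the arXiv version of April 2006.)

\bibitem{Be}
Beauville, A.
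Appendix to: Debarre, O. {\it In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}.
Bull. Soc. Math. France {\bf 110} (1982), 319--346.

\bibitem{CP}
Causin, A.; Pirola, G.P.
{\it Hermitian matrices and cohomology of K\"ahler varieties}.
Manuscripta Math. {\bf 121} (2006), 157--168.

\bibitem{CMR}
Ciliberto, C.; Mendes Lopes, M.; Roulleau, X.
{\it On Schoen surfaces}.
Comment. Math. Helv. {\bf 90} (2015), 59--74.

\bibitem{DL}
Du, J.; Ling, S.
{\it Algebraic surfaces of general type with $p_g=2q-3$}.
Preprint, arXiv:2612.04806.

\bibitem{HJ}
Horn, R.A.; Johnson, C.R.
{\it Matrix Analysis}.
Second edition, Cambridge University Press, 2013.

\bibitem{MP}
Mendes Lopes, M.; Pardini, R.
{\it On surfaces with $p_g=2q-3$}.
Adv. Geom. {\bf 10} (2010), 549--555.

\bibitem{MPP}
Mendes Lopes, M.; Pardini, R.; Pirola, G.P.
{\it On surfaces of general type with $q=5$}.
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11} (2012), 999--1007.

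\bibitem{Sch}
Schoen, C.
{\it A family of surfaces constructed from genus 2 curves}.
Internat. J. Math. {\bf 18} (2007), 585--612.

\bibitem{X}
Xiao, G.
{\it L'irr\'egularit\'e des surfaces de type g\'en\'eral dont le syst\`eme canonique est compos\'e d'un pinceau}.
Compositio Math. {\bf 56} (1985), 251--257.

\end{thebibliography}

\end{document}
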